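# A short proof and a correction of the realization theorem for Brauer groups and norm groups of quasilocal fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Chipchakov asserts that every divisible abelian torsion group is the Brauer group of a quasilocal field, and that two classes of finite groups can be used to prescribe where norm limitation holds over this field and where it fails. We give a short proof, in full generality, of the realization and norm limitation statements. The statements prescribing failure are false as printed, because over a quasilocal field every Galois extension with a nonabelian simple group has a surjective norm map. We prove them in a corrected form that agrees with the original for solvable groups. We also prove all the original conclusions when only the finite Galois extensions are required to be primarily quasilocal.

*Key words:* Quasilocal field; Brauer group; Corestriction; Norm group; Tate cohomology; Weil restriction.

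## 1. Introduction and statements of the results

A field $F$ is *primarily quasilocal* (PQL) if each cyclic extension $L/F$ embeds in every central division $F$-algebra whose index is a multiple of $[L:F]$. It is *quasilocal* if all its finite extensions are PQL. Our subject is the main theorem of Chipchakov [6, Theorem 1.2] on such fields. We give a short proof of its parts (i) and (ii), and of the companion result [6, Theorem 1.1], with no added hypotheses. Parts (iii) and (iv) cannot be proved as printed: the theorem is false except in the case where these two parts are vacuous. We prove two corrected versions.

We keep most of the notation of [6]. Thus $\mathrm{Gal}(E)$ is the set of finite Galois extensions of $E$ in a separable closure $E_{\rm sep}$, $G_E=G(E_{\rm sep}/E)$, and $E(p)$ is the maximal $p$-extension of $E$. The scalar extension map on Brauer groups is $\rho_{E/L}\colon b\mapsto b_L$, and its kernel is $\mathrm{Br}(L/E)$. The classes of finite abelian, nilpotent, solvable and arbitrary groups are $\mathrm{Ab}$, $\mathrm{Nil}$, $\mathrm{Sol}$ and $\mathrm{Fin}$. For a class $\chi$, the compositum of all $M\in\mathrm{Gal}(E)$ with $G(M/E)\in\chi$ is $E_\chi$. The norm group of a finite extension $R/E$ is $N(R/E)$, and $N(R/E)_{\rm Ab}=N(R\cap E_{\rm Ab}/E)$. A nonempty class is *abelian closed* if it is stable under subgroups, quotients, finite products and extensions with abelian kernel. Such a class contains $\mathrm{Sol}$.

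The data of [6, Theorem 1.2] are the following.

**(1.1)** $E_0$ is a field, $T$ is a divisible abelian torsion group, and $T_0$ is a subgroup of $\mathrm{Br}(E_0)$ that embeds in $T$. Further, $\chi\subseteq\chi'$ are classes of finite groups, each either abelian closed or equal to $\mathrm{Nil}$.

That theorem claims that $E_0$ has a nonreal quasilocal extension $E$ with four properties.

**(1.2)** (i) $\mathrm{Br}(E)\cong T$, the field $E_0$ is separably closed in $E$, the map $\rho_{E_0/E}$ is injective on $T_0$, and every finite group is a Galois group over $E$.

(ii) If $R/E$ is finite and $R\subseteq E_\chi$, then $N(R/E)=N(R/E)_{\rm Ab}$. If also $\chi\ne\mathrm{Nil}$, then $\rho_{E/R}$ is surjective.

(iii) If $M\in\mathrm{Gal}(E)$ and $G(M/E)\notin\chi'$, then $N(M/E)\ne N(M/E)_{\rm Ab}$.

(iv) Each $G\in\chi'\setminus\chi$ is the group of two fields $M_1,M_2\in\mathrm{Gal}(E)$ with $N(M_1/E)=N(M_1/E)_{\rm Ab}$ and $N(M_2/E)\ne N(M_2/E)_{\rm Ab}$.

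Merkurjev [9] had earlier realized every $T$ as the Brauer group of some field. Van den Bergh and Schofield [13, Sect. 3] had embedded every abelian torsion group in the Brauer group of a PQL-field (see the account in [5, Sect. 2]). Norm limitation is classical for class formations [2, Ch. XIV], and was proved in [3] for subfields of nilpotent extensions of PQL-fields.

Over a quasilocal field, only groups of one kind can obstruct norm limitation. Call a finite group $A$ *affine* if, for some prime $p$, it has a normal elementary abelian Sylow $p$-subgroup $V\neq A$ on which $A/V$ acts faithfully and irreducibly. Call $M\in\mathrm{Gal}(E)$ affine if its group is affine, and call the fixed field of $V$ the *linear part* of $M/E$. In our first result, cases (i) and (ii) make up [6, Theorem 1.1].

**Theorem 1.1.** *Let $E$ be quasilocal and let $R\subseteq E_{\rm sep}$ be finite over $E$. Each of the following conditions implies $N(R/E)=N(R/E)_{\rm Ab}$:*

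(i) *$R$ lies in a field $M\in\mathrm{Gal}(E)$ for which $\rho_{E/M}$ is surjective;*

(ii) *$N(\Phi/E)\subseteq N(R/E)$ for some finite abelian extension $\Phi/E$;*

(iii) *$R$ lies in a field $M\in\mathrm{Gal}(E)$ such that $\rho_{E/K}$ is surjective whenever $K$ is the linear part of an affine subextension of $M/E$.*

A nonabelian simple group has no affine quotient. So case (iii) gives the first assertion below.

**(1.3)** *If $E$ is quasilocal and $G(M/E)$ is a finite nonabelian simple group, then $N(M/E)=E^*$. Hence, if $\chi\ne\mathrm{Fin}$, no quasilocal field has all the properties* (1.2).

Indeed, every finite group embeds in an alternating group, so $\mathrm{Alt}_n\notin\chi$ for some $n\ge5$. By (1.2) (i) this group occurs over $E$. The first assertion then contradicts (1.2) (iii) if $\mathrm{Alt}_n\notin\chi'$, and (1.2) (iv) if $\mathrm{Alt}_n\in\chi'$.

One must therefore change either the classes of groups or the condition on $E$. For a class $\xi$, let $\widetilde\xi$ consist of the finite groups all of whose affine quotients lie in $\xi$.

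**Theorem 1.2.** *Given* (1.1)*, there is a nonreal quasilocal extension $E$ of $E_0$ that satisfies* (1.2) (i) *and* (ii) *as stated, and satisfies* (1.2) (iii) *and* (iv) *with $\widetilde\chi,\widetilde{\chi'}$ in place of $\chi,\chi'$.*

**Theorem 1.3.** *Given* (1.1)*, there is a nonreal extension $E$ of $E_0$ that satisfies* (1.2) (i)–(iv) *as stated, and such that every field in $\mathrm{Gal}(E)$, including $E$, is PQL.*

For $\chi=\mathrm{Fin}$, the only case that (1.3) leaves possible, Theorem 1.2 is exactly the printed statement. In general $\chi$ and $\widetilde\chi$ contain the same solvable groups (Lemma 6.1). By Theorem 1.1 (iii), any quasilocal field satisfying (1.2) (ii) has $N(M/E)=N(M/E)_{\rm Ab}$ whenever $G(M/E)\in\widetilde\chi$. So the passage from $\chi$ to $\widetilde\chi$ is forced, and Theorem 1.2 is best possible when $\chi=\chi'$.

From [6] we take the reduction to Sylow subgroups, the use of Weil restrictions of Brauer–Severi varieties to kill kernels of corestriction, the two disjoint families of Galois extensions, and the use of an indeterminate as a non-norm. Three changes shorten the argument:

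- One application of Tate's theorem replaces the class field theory of [3; 5] and the induction through Miller–Moreno groups in [6, Sect. 3].
- We carry a homomorphism $\mathrm{Br}(F)\to T$ up the tower of fields, rather than a subgroup and a complement. Only two kinds of extension are then needed.
- The same homomorphism puts an indeterminate into the required abelian norm groups. This removes the function fields of norm equations, which occupy most of [6, Sect. 4].

Section 2 lists the classical theorems we use and proves the facts needed about quasilocal fields. Theorem 1.1 is proved in Section 3. Section 4 contains two lemmas on function fields, and Section 5 proves Theorem 1.2. Section 6 proves Theorem 1.3 and locates the error in [6]. No result of [3–6] is assumed.

## 2. Preliminaries on cyclic algebras and $p$-extensions

For an abelian torsion group $B$, we write $B_p$ for its $p$-component and ${}_nB$ for its $n$-torsion. The character groups of $G_F$ and $G(M/F)$ are $C_F$ and $C(M/F)$. A character $\psi\in C_F$ defines a cyclic extension $L_\psi/F$ and, for $a\in F^*$, a cyclic algebra class $(\psi,a)\in\mathrm{Br}(F)$. In characteristic different from $2$, $\mathbb H$ denotes the class of Hamilton's quaternions. The following facts are standard [8; 12].

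**(2.1)** (i) The symbol $(\psi,a)$ is biadditive and commutes with scalar extension and field automorphisms. The map $a\mapsto(\psi,a)$ induces an isomorphism $F^*/N(L_\psi/F)\cong\mathrm{Br}(L_\psi/F)$.

(ii) Let $L/F$ be finite and separable. Then $\mathrm{Cor}_{L/F}(b_L)=[L:F]b$, and $\mathrm{Cor}_{L/F}(\theta,a)=(\mathrm{cor}\,\theta,a)$ for $\theta\in C_L$, $a\in F^*$. Corestriction commutes with scalar extension to a field linearly disjoint from $L$ over $F$.

(iii) If $L/F$ is Galois with group $G$, then $(\mathrm{Cor}_{L/F}\,b)_L=\sum_{\sigma\in G}\sigma b$. When $p\nmid|G|$, this identifies $\mathrm{Br}(F)_p$ with $\mathrm{Br}(L)_p^G$. The same holds for characters.

(iv) If $L/F$ is cyclic, every Galois invariant class in $\mathrm{Br}(L)$ comes from $\mathrm{Br}(F)$.

We also use four well-known theorems.

**(2.2)** (i) (Merkurjev–Suslin [10, (16.1)]; for characteristic $p$ see [8, Sect. 9.1].) If $F$ contains a primitive $p$-th root of unity or has characteristic $p$, then ${}_p\mathrm{Br}(F)$ is generated by cyclic algebras of degree $p$.

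(ii) (Whaples [15, Theorem 2].) A field with a cyclic extension of degree $p$ has cyclic extensions of all degrees $p^m$, unless $p=2$ and the field is formally real and Pythagorean.

(iii) (Tate–Nakayama; a special case of [12, Ch. IX, §8, Theorem 13].) Let $P$ be a finite $p$-group, $\Lambda$ a free abelian group with trivial action, and $A$ a $P$-module with $H^1(P,A)=0$. Let $u\in H^2(P,\mathrm{Hom}(\Lambda,A))$. If the map $\widehat H^m(P,\Lambda)\to\widehat H^{m+2}(P,A)$ given by cup product with $u$ is bijective for $m=0$, then it is bijective for all $m$.

(iv) (Amitsur [1].) If $Y$ is a Brauer–Severi $F$-variety of class $b$, then $b$ generates $\mathrm{Br}(F(Y)/F)$.

The first lemma is contained in [4, Sects. 3 and 4]. We give a short proof using ingredients found there.

**Lemma 2.1.** *Let $F$ be quasilocal and let $M/F$ be Galois with group $P$ of order $n=p^k>1$. Then:*

(i) $\mathrm{Br}(M/F)={}_n\mathrm{Br}(F)$;

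(ii) *$P$ acts trivially on $\mathrm{Br}(M)_p$;*

(iii) *either $\mathrm{Br}(F)_p$ is divisible, or $n=2$ and $\mathbb H$ generates $\mathrm{Br}(M/F)$. In both cases $\mathrm{Br}(M/F)$ is a free $\mathbb Z/n$-module.*

*Proof.* (i) The inclusion $\subseteq$ always holds. To prove the converse for $n=p$, we may replace $F$ by an extension of degree prime to $p$, so we may assume that (2.2) (i) applies. A cyclic algebra of degree $p$ is either split or contains $M$ as a maximal subfield. Hence $M$ splits ${}_p\mathrm{Br}(F)$.

In general, take a cyclic subextension $L/F$ of degree $p$. By induction, $b_M=0$ if and only if $(n/p)b_L=0$, and this holds if and only if $nb=0$.

(ii) We may assume $P=\langle\sigma\rangle$. Put $B=\mathrm{Br}(M)_p$. If $B\ne B^P$, then the $p$-group $P$ fixes a nonzero element of $B/B^P$. So some $c=\sigma b-b$ is nonzero and invariant. By (2.1) (iv), $c=d_M$ with $d\in\mathrm{Br}(F)$. Then $nd=\mathrm{Cor}_{M/F}\,c=0$, and (i) gives $c=0$, a contradiction.

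(iii) Suppose $F$ has cyclic extensions of all $p$-power degrees. Given $b$ of order $p^m$, take $\psi\in C_F$ of order $p^{m+1}$. By (i), $L_{p\psi}$ splits $b$, so $b=(p\psi,a)=p(\psi,a)$ for some $a$.

Otherwise $p=2$ and $F$ is formally real and Pythagorean. If neither $d$ nor $-d$ were a square, then $F(\sqrt d)$ would be formally real and would not split $\mathbb H$, contrary to (i). So $F$ is Euclidean. Hence $M=F(2)=F(\sqrt{-1})$, and $\mathbb H$ generates $\mathrm{Br}(M/F)$. ∎

The next lemma adapts the classical proof of norm limitation. A basis of the relative Brauer group takes the place of the fundamental class.

**Lemma 2.2.** *Let $M/F$ be a Galois extension whose group $P$ has order $n=p^k$, and suppose $\mathrm{Br}(M/F)$ is free over $\mathbb Z/n$. Let $F_1,\dots,F_r$ be intermediate fields and let $a\in F^*$. If $(\psi,a)=0$ whenever $L_\psi\subseteq F_1\cap\dots\cap F_r$, then $a\in N(F_1/F)\cdots N(F_r/F)$.*

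*Proof.* Take a basis $u=(u_i)_{i\in I}$ of $\mathrm{Br}(M/F)=H^2(P,M^*)$, and put $\Lambda=\bigoplus_I\mathbb Z$. Then $u\in H^2(P,\mathrm{Hom}(\Lambda,M^*))$, and (2.2) (iii) applies by Hilbert's Theorem 90. Taking $m=-2$, we write the class of $a$ in $\widehat H^0(P,M^*)=F^*/N(M/F)$ as a finite sum
$$\sum_i s_i\cup u_i,\qquad s_i\in\widehat H^{-2}(P,\mathbb Z)=P/[P,P].$$

For $\psi\in C(M/F)$, let $\delta\psi\in H^2(P,\mathbb Z)$ be its coboundary. We have $(\psi,a)=a\cup\delta\psi$, and $s\cup\delta\psi=n\psi(s)$ in $\mathbb Z/n$ [12, Ch. XI, §3]. Therefore
$$(\psi,a)=\sum_i n\psi(s_i)\,u_i.$$

By hypothesis, every character vanishing on all the groups $H_j=G(M/F_j)$ thus vanishes on all the $s_i$. So each $s_i$ is a sum of elements $\mathrm{cor}(s)$ with $s\in\widehat H^{-2}(H_j,\mathbb Z)$ for some $j$. Finally, $\mathrm{cor}(s)\cup u_i=\mathrm{cor}(s\cup\mathrm{res}\,u_i)$ is the class of a norm from $F_j$, and $N(M/F)\subseteq N(F_1/F)$. ∎

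We shall recognize PQL-fields by the following criterion (compare [6, (2.3)] and [4, Proposition 4.4]).

**Lemma 2.3.** *Suppose that, for every prime $p$, the extension $F(p)/F$ is infinite and $\mathrm{Cor}_{L/F}$ is injective on $\mathrm{Br}(L)_p$ for each finite subextension $L$ of $F(p)/F$. Then $F$ and its finite purely inseparable extensions are PQL.*

*Proof.* Let $D$ be a central division $F$-algebra of exponent $p^m$. By (2.1) (ii) and the hypothesis, every extension of degree $p^m$ in $F(p)$ splits $D$. Such extensions exist, so $D$ has index $p^m$ and all of them embed in $D$. As $F(p)/F$ is infinite, each cyclic extension of degree dividing $p^m$ lies in one of them. Primary decomposition now shows that $F$ is PQL.

It remains to pass the hypothesis to a finite purely inseparable extension $F'$, in characteristic $q>0$. Identify $G_{F'}$ with $G_F$. The module $A=(F'_{\rm sep})^*/F_{\rm sep}^*$ is $q$-primary torsion, and $\mathrm{cd}_q(G_F)\le1$. Hence $H^2(L,A)=0$, and $\mathrm{cor}\colon H^1(L,A)\to H^1(F,A)$ is surjective [11, I.3.3 and II.2.2]. Corestriction maps the exact sequence
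$$H^1(L,A)\to\mathrm{Br}(L)\to\mathrm{Br}(LF')\to0$$
to the corresponding sequence over $F$. On $p$-components it is surjective at the first term and injective at the second. So it is injective at the third. ∎

## 3. A $p$-primary norm criterion and the proof of Theorem 1.1

Let $N(R/E)_{\rm cyc}$ be the group of those $a\in E^*$ with $(\psi,a)=0$ whenever $L_\psi\subseteq R$. Then
$$N(R/E)\subseteq N(R/E)_{\rm Ab}\subseteq N(R/E)_{\rm cyc}.$$
Fix $M\in\mathrm{Gal}(E)$ with group $G$. For a prime $p$, let $P$ be a Sylow $p$-subgroup of $G$, let $E_p$ be its fixed field, and put $m_p=[E_p:E]$. The integers $m_p$ have no common prime factor.

**Proposition 3.1.** *Let $E$ be any field. Assume that $\mathrm{Br}(M/E_p)$ is free over $\mathbb Z/|P|$ and that $\mathrm{Cor}_{E_p/E}$ is injective on it. Let $E\subseteq R\subseteq M$, and let $a\in E^*$ satisfy $(\psi,a)=0$ for all $\psi\in C(M/E)_p$ with $L_\psi\subseteq R$. Then $a^{m_p}\in N(R/E)$.*

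*Proof.* Suppose $\theta\in C(M/E_p)$ and $L_\theta\subseteq g(R)E_p$ for all $g\in G$. Then $\theta$ vanishes on the intersection of $P$ with every conjugate of $G(M/R)$. By the double coset formula, $\mathrm{cor}\,\theta\in C(M/E)_p$ vanishes on $G(M/R)$. So $\mathrm{Cor}_{E_p/E}(\theta,a)=(\mathrm{cor}\,\theta,a)=0$, and hence $(\theta,a)=0$.

Lemma 2.2 now gives $a\in\prod_gN(g(R)E_p/E_p)$. Taking norms from $E_p$ to $E$, we get $a^{m_p}\in\prod_gN(g(R)/E)=N(R/E)$. ∎

**Lemma 3.2.** *If $E$ is quasilocal and $G$ acts trivially on $\mathrm{Br}(M)_p$, then $\mathrm{Br}(M/E_p)$ satisfies the assumptions of Proposition 3.1.*

*Proof.* We may assume $P\ne1$ and apply Lemma 2.1 (iii), which gives freeness. If $p=2$ and $\mathbb H$ generates $\mathrm{Br}(M/E_p)$, injectivity holds because $\mathbb H$ is defined over $E$ and $m_p$ is odd.

Otherwise $\mathrm{Br}(E_p)_p$ is divisible. Let $B$ be the kernel of $\mathrm{Cor}_{E_p/E}$ on this group. Since $p\nmid m_p$, it is a direct summand, so it is divisible. For $b\in B$,
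$$|G|\,b_M=(\mathrm{Cor}_{M/E}\,b_M)_M=|P|\,(\mathrm{Cor}_{E_p/E}\,b)_M=0.$$
Hence $|P||G|B=0$, and so $B=0$. ∎

*Proof of Theorem 1.1.* (i) Here $G$ acts trivially on $\mathrm{Br}(M)$. If $a\in N(R/E)_{\rm cyc}$, the two preceding results give $a^{m_p}\in N(R/E)$ for every $p$. Hence $a\in N(R/E)$.

(ii) We follow the reduction in [6, Lemma 3.2]. Put $R_0=\Phi\cap R$ and take $M\in\mathrm{Gal}(E)$ containing $\Phi R$. Then $G(M/R_0)=H_1H_2$, where $H_1=G(M/\Phi)$ is normal and $H_2=G(M/R)$.

Let $P'$ be a Sylow $p$-subgroup of $H_1H_2$ containing one of $H_2$, and let $F$ be its fixed field. Then $P'=(P'\cap H_1)(P'\cap H_2)$, so $\Phi F\cap RF=F$. Lemmas 2.1 and 2.2 give $F^*=N(\Phi F/F)N(RF/F)$. Taking norms to $R_0$, we see that $[F:R_0]$ annihilates $R_0^*/N(\Phi/R_0)N(R/R_0)$. As $p$ is arbitrary, this quotient is trivial. Therefore
$$N(R/E)_{\rm Ab}\subseteq N(R_0/E)=N(\Phi/E)N(R/E)=N(R/E).$$

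(iii) By (ii), it suffices to prove $N(M/E)=N(M/E)_{\rm cyc}$. Fix $a\in N(M/E)_{\rm cyc}$ and a prime $p$. Let $S$ be the subgroup generated by the $p$-elements of $G$, and let $F$ be its fixed field. The group $Q=G/S$ has order prime to $p$. We claim that the $Q$-equivariant map
$$f\colon C(M/F)_p\to\mathrm{Br}(F)_p,\qquad f(\theta)=(\theta,a),$$
is zero.

Since $p\nmid|Q|$, the module $C(M/F)_p$ is the direct sum of its isotypic components. Let $Y\neq0$ be one of them, with all composition factors isomorphic to the simple $\mathbb F_p[Q]$-module $W$. Let $K\subseteq F$ be the fixed field of the kernel of the action on $W$. This kernel acts trivially on $Y$. By (2.1) (iii), we may regard $Y$ as a submodule of $C(M/K)_p$, and $f(Y)$ as a submodule of $\mathrm{Br}(K)_p$.

If $W$ is trivial, then $K=E$, and $f(Y)=0$ by the choice of $a$. Otherwise a simple submodule of $Y$ equals $C(M_0/K)$ for an affine subextension $M_0/E$ with linear part $K$. By hypothesis, $Q$ then acts trivially on $\mathrm{Br}(K)$. But $f(Y)$ has no trivial composition factor, so again $f(Y)=0$. This proves the claim.

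By Lemma 2.1 (ii), $S$ acts trivially on $\mathrm{Br}(M)_p$. So Lemma 3.2 and Proposition 3.1 apply to $M/F$, and they give $a^{[E_p:F]}\in N(M/F)$. Taking norms to $E$ yields $a^{m_p}\in N(M/E)$. This holds for every $p$, so $a\in N(M/E)$. ∎

An abelian extension has no affine subextension. Applying the last argument to $M\cap E_{\rm Ab}$, we obtain:

**(3.1)** If $E$ is quasilocal, then $N(M/E)_{\rm Ab}=N(M/E)_{\rm cyc}$ for every $M\in\mathrm{Gal}(E)$.

## 4. On the relative Brauer groups of two kinds of function fields

The following lemma is known (see [7, Proposition 2.6]). We include a direct proof.

**Lemma 4.1.** *Let $\mathcal J$ be a $G_F$-stable set of pairs $(L,b)$, where $L\subseteq F_{\rm sep}$ is finite over $F$ and $b\in\mathrm{Br}(L)$. There is a regular extension $F^+/F$ such that:*

(i) *$LF^+$ splits $b$, for every $(L,b)\in\mathcal J$;*

(ii) *for each finite extension $K$ of $F$ in $F_{\rm sep}$, the group $\mathrm{Br}(KF^+/K)$ lies in the subgroup generated by the classes $\mathrm{Cor}_{LK/K}(b_{LK})$ with $(L,b)\in\mathcal J$.*

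*Proof.* For $j=(L,b)\in\mathcal J$, take a Brauer–Severi $L$-variety $Y_j$ of class $b$ and positive dimension. Let $X_j$ be its Weil restriction to $F$. Over $F_{\rm sep}$, the variety $X_j$ is the product of the projective spaces $\tau Y_j$, where $\tau$ runs over the $F$-embeddings of $L$ in $F_{\rm sep}$. Let $F^+$ be the direct limit of the function fields of the finite products of distinct $X_j$. It is regular over $F$. Since $Y_j(LF^+)=X_j(F^+)\ne\emptyset$, assertion (i) holds.

For (ii) it suffices to treat a finite product $X$. The exact sequence
$$0\to F_{\rm sep}^*\to F_{\rm sep}(X)^*\to\mathrm{Div}(X_{\rm sep})\to\mathrm{Pic}(X_{\rm sep})\to0$$
gives connecting maps $\partial_K\colon\mathrm{Pic}(X_{\rm sep})^{G_K}\to\mathrm{Br}(K)$, which commute with corestriction. The image of $\partial_K$ is $\mathrm{Br}(K(X)/K)$, because $H^1$ vanishes on the permutation module $\mathrm{Div}(X_{\rm sep})$.

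The hyperplane classes $h_{j,\tau}$ of the factors form a basis of $\mathrm{Pic}(X_{\rm sep})$ that is permuted by $G_K$. So the invariants are generated by the orbit sums $\mathrm{cor}_{K'/K}\,h_{j,\tau}$, where $K'=\tau(L)K$. The projection onto $\tau Y_j$ is defined over $K'$. By functoriality and (2.2) (iv), $\partial_{K'}h_{j,\tau}$ is a multiple of $(\tau b)_{K'}$. Thus $\partial_K$ sends the orbit sum to a multiple of $\mathrm{Cor}_{K'/K}((\tau b)_{K'})$. Since $(\tau L,\tau b)\in\mathcal J$, this proves (ii). ∎

The second lemma is also standard.

**Lemma 4.2.** *Let $F'=F(x_i: i\in I)$ be a rational function field. Then the map*
$$\mathrm{Br}(F)\oplus\bigoplus_{I}C_F\to\mathrm{Br}(F'),\qquad(c,(\psi_i))\mapsto c_{F'}+\sum_i(\psi_i,x_i),$$
*is injective.*

*Proof.* By induction we may assume that there is one variable $x$. Suppose $c_{F'}+(\psi,x)=0$. Then $L_\psi(x)$ splits $c$, and hence so does $L_\psi$. Thus $c=(\psi,a)$ for some $a\in F^*$, and $ax$ is a norm from $L_\psi(x)$. The degree in $x$ of such a norm is divisible by $[L_\psi:F]$. So $\psi=0$ and $c=0$. ∎

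## 5. Proof of Theorem 1.2

For $\xi\in\{\chi,\chi'\}$, put $\xi_0=\xi$ if $\xi$ is abelian closed, and let $\xi_0$ be the class of trivial groups if $\xi=\mathrm{Nil}$. Then $\chi_0\subseteq\chi'_0$. Since affine groups are not nilpotent, we have:

**(5.1)** An affine group $A$ lies in $\xi$ if and only if $A/V\in\xi_0$.

We first make all finite groups Galois groups, by the construction of [14]. Let $G$ run over representatives of the isomorphism classes of finite groups. Let $U$ be the rational function field over $E_0$ in variables $y_{j,G,g}$, where $j\in\{1,2\}$ and $g\in G$. The group $\Gamma=\prod_{j,G}G$ permutes the variables by translation, and $U$ is Galois with group $\Gamma$ over the fixed field $F_0$. The projections of $\Gamma$ give fields $M_j(G)\in\mathrm{Gal}(F_0)$ with group $G$. Let $\Sigma$ be the compositum of the fields $M_1(G)$. Then $M_2(G)\cap\Sigma=F_0$.

The group $\mathrm{Br}(E_0)$ injects into $\mathrm{Br}(U)$, and hence into $\mathrm{Br}(F_0)$. As $T$ is divisible, an embedding $T_0\to T$ extends to a homomorphism $\iota\colon\mathrm{Br}(F_0)\to T$.

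Let $F$ be a regular extension of $F_0$, and let $L\subseteq F_{\rm sep}$ be finite over $F$, with normal closure $\overline L$. Call $L$ *marked* if one of the following holds:

- $G(\overline L/F)\in\chi_0$;
- $G(\overline L/F)\in\chi'_0$ and $\overline L\subseteq\Sigma F$.

Subextensions of marked extensions are marked. If $F'/F$ is regular, then $L/F$ is marked if and only if $LF'/F'$ is marked.

Given a homomorphism $\iota\colon\mathrm{Br}(F)\to T$, call a pair $(L,b)$ with $b\in\mathrm{Br}(L)$ *admissible* if it is of one of two types:

(a) $L$ is marked and $\iota(\mathrm{Cor}_{L/F}\,b)=0$;

(b) there are a prime $q$ and a field $L_0$ with $F\subseteq L_0\subseteq L\subseteq L_0(q)$, such that $b\in\mathrm{Br}(L)_q$ and $\mathrm{Cor}_{L/L_0}\,b=0$.

Let $F^+$ be the field that Lemma 4.1 attaches to the set of admissible pairs.

**Lemma 5.1.** (i) *The map $\iota$ factors through $\rho_{F/F^+}$ and a homomorphism $\mathrm{Br}(F^+)\to T$.*

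(ii) *Let $K\in\mathrm{Gal}(F)$ be unmarked, with group $Q$ of order prime to $p$. Let $\beta\in\mathrm{Br}(K)_p$ be nonzero, and suppose $\sum_{\sigma\in H}\sigma\beta=0$ for every normal subgroup $H\ne1$ of $Q$. Then $KF^+$ does not split $\beta$.*

*Proof.* (i) Every admissible pair has $\iota(\mathrm{Cor}_{L/F}\,b)=0$. So $\iota$ vanishes on $\mathrm{Br}(F^+/F)$, by Lemma 4.1. The assertion follows because $T$ is divisible.

(ii) The idempotents $e_H=|H|^{-1}\sum_{\sigma\in H}\sigma$ act on $\mathrm{Br}(K)_p$ and commute with each other. Put $e=\prod_H(1-e_H)$, the product being over the normal subgroups $H\neq1$. Then $e\beta=\beta$, and $e$ kills every class fixed by one of these subgroups. By Lemma 4.1, it suffices to show that $e$ kills the $p$-component of $\gamma=\mathrm{Cor}_{LK/K}(b_{LK})$ for each admissible pair $(L,b)$.

For type (a), we have $K\not\subseteq\overline L$. So $H=G(K/K\cap\overline L)$ is a nontrivial normal subgroup. Its elements are restrictions of automorphisms of $F_{\rm sep}$ over $\overline L$, so they fix $\gamma$.

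For type (b) with $q\ne p$, the $p$-component of $\gamma$ is zero. If $q=p$, then $L$ and $L_0K$ have coprime degrees over $L_0$. Hence $\mathrm{Cor}_{LK/L_0K}(b_{LK})=(\mathrm{Cor}_{L/L_0}\,b)_{L_0K}=0$, and $\gamma=0$. ∎

Starting from $F_0$, we define a tower of regular extensions by
$$F_n'=F_n\bigl(x_{n,h}: h\in\mathrm{Hom}(C_{F_n},T)\bigr),\qquad F_{n+1}=(F_n')^+,$$
extending $\iota$ at each step. By Lemma 4.2 and the divisibility of $T$, we can extend $\iota$ from $\mathrm{Br}(F_n)$ to $\mathrm{Br}(F_n')$ so that
$$\iota(\psi,x_{n,h})=h(\psi)\quad\text{for all }\psi\in C_{F_n}\text{ and all }h.$$
We then extend it to $\mathrm{Br}(F_{n+1})$ by Lemma 5.1 (i).

Put $E=\bigcup_nF_n$. In the limit we obtain $\iota\colon\mathrm{Br}(E)\to T$. Finite separable extensions of $E$, Brauer classes over them, and equalities between such classes are all defined at a finite stage. So every admissible pair over $E$ comes from an admissible pair over some $F_n'$, and Lemma 4.1 (i) gives:

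**(5.2)** If $(L,b)$ is admissible over $E$, then $b=0$.

Taking $L=E$ in (5.2) shows that $\iota$ is injective. Given $t\in T$, choose $\psi\in C_{F_0}$ of the same order as $t$, and choose $h$ with $h(\psi)=t$. Then $\iota(\psi,x_{0,h})=t$. Thus $\mathrm{Br}(E)\cong T$. The rest of (1.2) (i) follows from the choice of $F_0$ and $\iota$ and from the regularity of $E/F_0$.

The field $E$ is nonreal. Otherwise the divisible group $\mathrm{Br}(E)$ would map onto the Brauer group $\{0,\mathbb H\}$ of a real closure.

Let $F/E$ be finite and separable. All finite $p$-groups occur over $E$, so $F(p)/F$ is infinite. By (5.2) for type (b), Lemma 2.3 applies to $F$. Every finite extension of $E$ is purely inseparable over such an $F$, so $E$ is quasilocal.

Let $R/E$ be marked. By (5.2), $\mathrm{Cor}_{R/E}$ is injective. Given $b\in\mathrm{Br}(R)$, write $\mathrm{Cor}_{R/E}\,b=[R:E]c$ with $c\in\mathrm{Br}(E)$. Then $b=c_R$. So $\rho_{E/R}$ is surjective for every marked $R$. Property (1.2) (ii) now follows from Theorem 1.1 (i) if $\chi\ne\mathrm{Nil}$, and from Theorem 1.1 (iii) if $\chi=\mathrm{Nil}$.

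The remaining assertions come from a complete description of norm limitation for Galois extensions of $E$.

**(5.3)** For $M\in\mathrm{Gal}(E)$, the equality $N(M/E)=N(M/E)_{\rm Ab}$ holds if and only if every affine subextension of $M/E$ has a marked linear part.

Sufficiency is Theorem 1.1 (iii). For necessity, choose $n$ such that $M$ comes from a Galois extension of $F_n$. Put $x=x_{n,0}$, the variable attached to $h=0$. Then $\iota(\psi,x)=0$ for all $\psi\in C(M/E)$. Hence $x\in N(M/E)_{\rm cyc}=N(M/E)_{\rm Ab}$, by (3.1).

For any intermediate field $K$ we have $N(M/E)\subseteq N(M/K)$, as one sees by grouping the conjugates of an element by cosets. So $x\notin N(M/E)$ as soon as $(\theta,x)\ne0$ for some $\theta\in C(M/K)$.

Suppose that an affine subextension $M_0/E$ has an unmarked linear part $K$. Take a nonzero $\theta\in C(M_0/K)$ and put $\beta=(\theta,x)$. The $G(K/E)$-module $C(M_0/K)$ is faithful and simple, so a normal subgroup $H\ne1$ has no nonzero invariants in it. Hence $\sum_{\sigma\in H}\sigma\theta=0$, and therefore $\sum_{\sigma\in H}\sigma\beta=0$.

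All these data and relations are defined over each field of the tower from $F_n'$ on. At the stage $F_n'$, the class $\beta$ is nonzero by Lemma 4.2. It survives the rational steps by the same lemma, and the other steps by Lemma 5.1 (ii). So $\beta\ne0$ in $\mathrm{Br}(K)$, which proves (5.3).

Finally, the definition of marked extensions gives:

**(5.4)** A marked field $K\in\mathrm{Gal}(E)$ has $G(K/E)\in\chi'_0$. If also $K\subseteq M_2(G)E$, then $G(K/E)\in\chi_0$.

If $G(M/E)\notin\widetilde{\chi'}$, then by (5.1) and (5.4) some affine subextension of $M/E$ has an unmarked linear part. The same holds for $M=M_2(G)E$ when $G\notin\widetilde\chi$. On the other hand, if $G\in\widetilde{\chi'}$, then all linear parts inside $M_1(G)E$ lie in $\Sigma E$ and have their groups in $\chi'_0$, so they are marked. By (5.3), this gives (1.2) (iii) and (iv) for $\widetilde\chi$ and $\widetilde{\chi'}$. Theorem 1.2 is proved. ∎

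## 6. Proof of Theorem 1.3 and comparison with the original statement

We need one fact from group theory (compare [6, Lemma 5.1]).

**Lemma 6.1.** *A finite solvable group $G$ that is not nilpotent has an affine quotient.*

*Proof.* We may assume that all proper quotients of $G$ are nilpotent. A minimal normal subgroup is a $p$-group, so the Sylow $p$-subgroup $P$ is normal, and $G=P\rtimes Q$ with $Q$ nilpotent. The action of $Q$ on $P$ is nontrivial. Since $p\nmid|Q|$, so is its action on the Frattini quotient of $P$. By Maschke's theorem, this quotient maps onto a nontrivial simple module $V$. The semidirect product of $V$ with the image of $Q$ in $\mathrm{Aut}(V)$ is an affine quotient of $G$. ∎

*Proof of Theorem 1.3.* Repeat the construction of Section 5 with one change: in type (b), require $L_0\in\mathrm{Gal}(F)$. Lemma 5.1, (5.2) and (5.4) remain valid. As before, $E$ is nonreal, (1.2) (i) holds, and $\rho_{E/R}$ is surjective for marked $R$. By Lemma 2.3, every field in $\mathrm{Gal}(E)$ is PQL.

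Let $M\in\mathrm{Gal}(E)$ be marked. By (5.2) and the divisibility of $\mathrm{Br}(E)$, corestriction to $E$ is bijective for all intermediate fields. So $\mathrm{Br}(M/E_p)$ is the $|P|$-torsion of the divisible group $\mathrm{Br}(E_p)$, and Proposition 3.1 applies for every $p$. It also applies, with $E_p=E$, when $M\subseteq E(p)$. Thus $N(R/E)=N(R/E)_{\rm cyc}$ if $R$ is marked or lies in some $E(p)$.

The same equality follows for $R\subseteq E_{\rm Nil}$, because $[R:R\cap E(p)]$ is then prime to $p$ for every $p$. This proves (1.2) (ii) and the equality in (3.1). It also shows that $M_1=M_1(G)E$ has the property required in (1.2) (iv).

It remains to prove $N(M/E)\ne N(M/E)_{\rm Ab}$ when $G(M/E)\notin\xi$, where either $\xi=\chi'$, or $\xi=\chi$ and $M=M_2(G)E$. By (5.4), marked Galois subextensions of $M/E$ have their groups in $\xi_0$. Let $M_0$ be a minimal Galois subextension with group outside $\xi$. Then $M_0$ is unmarked. Its group has a unique minimal normal subgroup $S$, since $\xi$ is closed under subdirect products.

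If $S$ is abelian, then $\xi=\mathrm{Nil}$ and $G(M_0/E)$ is solvable. By Lemma 6.1, $M/E$ has an affine subextension. Its linear part is unmarked, and the proof of necessity in (5.3) applies.

Otherwise $S$ is perfect. Let $K_0\subseteq K\subseteq M_0$ be the fixed fields of $S$ and of a nontrivial Sylow $p$-subgroup of $S$. Take $x$ as in the proof of (5.3), take a nonzero $\theta\in C(M_0/K)$, and put $\beta=(\theta,x)$. As in that proof, it suffices to show that $\beta$ survives each step $F\subseteq F^+$. We keep the same letters for the data over $F$.

Since $S$ is perfect, $\mathrm{Cor}_{K/K_0}\beta=(\mathrm{cor}\,\theta,x)=0$. Since $p\nmid[K:K_0]$, the nonzero $p$-primary class $\beta$ does not come from $\mathrm{Br}(K_0)$. By Lemma 4.1, it is enough to check that each class $\gamma=\mathrm{Cor}_{LK/K}(b_{LK})$, with $(L,b)$ admissible, does come from $\mathrm{Br}(K_0)$.

If $M_0\not\subseteq\overline L$, then $M_0\cap\overline L\subseteq K_0$. So $K$ and $LK_0$ are linearly disjoint over $K_0$, and $\gamma=(\mathrm{Cor}_{LK_0/K_0}\,b_{LK_0})_K$.

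If $M_0\subseteq\overline L$, the pair is of type (b). As $L_0/F$ is Galois, $\overline L\subseteq L_0(q)$. So $G(M_0/M_0\cap L_0)$ is a normal $q$-subgroup of $G(M_0/F)$. It cannot contain $S$, so it is trivial. Hence $K\subseteq L_0$, and $\gamma=\mathrm{Cor}_{L_0/K}\mathrm{Cor}_{L/L_0}\,b=0$. ∎

**Remark 6.2.** In [6, Sect. 5], quasilocality is deduced from [6, Proposition 3.4 (c)]. For nonreal $E$, that criterion asks only that $\mathrm{Cor}_{M'/M}$ be injective on $\mathrm{Br}(M')_p$ when $M\subseteq M'\subseteq M(p)$ and both fields are Galois over $E$. This condition is not sufficient. The field just constructed, with $E_0=\mathbb Q$ and $\chi=\chi'=\mathrm{Sol}$, satisfies it for all $p$, and by (1.3) it is not quasilocal. The proof of the criterion in [6] applies the condition to a corestriction whose target field need not be normal over $E$.
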